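\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[A shifting environment in several dimensions]
{Spreading, vanishing and travelling fingers for the logistic Stefan problem in a shifting environment in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusive logistic equation in $\R^N$ with a Stefan free boundary, when the favourable habitat is a half-space that recedes at speed $c>0$. For $N=1$, Du, Wei and Zhou obtained a trichotomy by counting zeros. We prove a trichotomy for every $N\ge2$, with no symmetry of the initial data. Let $c_0$ be the spreading speed in the homogeneous favourable environment. If $c\ge c_0$, every solution vanishes. If $c<c_0$, then the species (a) \emph{vanishes}, or (b) \emph{spreads} over a spherical sector of radius $c_0t$ and half-angle $\arccos(c/c_0)$, or (c) undergoes \emph{borderline spreading}: it follows the edge of the habitat at a bounded distance, and its range stays in a fixed cylinder. Two distinct ordered initial functions cannot both give borderline spreading, so the threshold between (a) and (b) is sharp. For every $c\in(0,c_0)$ we also construct an exact travelling wave whose range is a finger of finite width.
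\end{abstract}
\maketitle

\section{Introduction}

Can a species follow a habitat that is displaced by climate change? Reaction-diffusion equations with a growth rate depending on $x-ct$ are a standard setting for this question \cite{BDNZ,BR,LBSF}. Their solutions are instantly positive everywhere, so they do not single out the range of the species. Du, Wei and Zhou \cite{DWZ} combined a shifting environment with the free boundary model of Du and Lin \cite{DL}, in which the range is one of the unknowns. Their habitat is a half-line. Real habitats have at least two dimensions, and there the shape of the range becomes part of the question. This is the problem treated here.

We write $X=(x,y)\in\R\times\R^{N-1}$ and $\e=(1,0)$, and we choose units in which the diffusion rate, the favourable growth rate and the carrying capacity equal $1$. As in \cite{DWZ}, $A$ is a Lipschitz function with
\[
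A=a_0\le 0\ \text{ on }(-\infty,-l_0],\qquad A=1\ \text{ on }[0,\infty),
\]
which is strictly increasing on $[-l_0,0]$. Given $c,\mu>0$, the model is
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+A(x-ct)u-u^2, & t>0,\ X\in\Omega(t),\\
u=0,\quad u_t=\mu|\nabla u|^2, & t>0,\ X\in\partial\Omega(t),\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
Here $\Omega(t)=\{u(t,\cdot)>0\}$ is the range, $u=0$ outside it, and its boundary moves with normal velocity $\mu|\nabla u|$. We assume that
\begin{equation}\label{u0}
\begin{gathered}
0\le u_0\in C(\R^N),\ \text{and }\Omega_0=\{u_0>0\}\text{ is nonempty, bounded, connected}\\
\text{and has an interior tangent ball at each boundary point.}
\end{gathered}
\end{equation}
The free boundary may become singular, so we use the unique global weak solution (Section 2.1). We put
\[
h(t)=\sup\{x:(x,y)\in\Omega(t)\},\qquad \Omega_\infty=\bigcup_{t>0}\Omega(t).
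\]

When $A$ is replaced by $1$, solutions either vanish or spread in all directions at a speed $c_0\in(0,2)$; see \cite{DL,BDK,DMZ} for $N=1$ and \cite{DG,DMW} for $N\ge2$. The speed $c_0$ is the unique one for which
\[
q''+c_0q'+q-q^2=0\ \text{ in }(-\infty,0),\quad q(-\infty)=1,\quad q(0)=0,\quad -\mu q'(0)=c_0
\]
has a positive solution.

For the shifting environment on the half-line $x>0$, with no flux at $x=0$, the following is proved in \cite{DWZ}. If $c\ge c_0$, then $h$ is bounded and $u\to0$. If $c<c_0$, exactly one pair $(L_*,V_*)$ satisfies
\begin{equation}\label{Vstar}
\begin{cases}
V_*''+cV_*'+AV_*-V_*^2=0,\quad V_*>0\quad\text{in }(-\infty,L_*),\\
V_*(-\infty)=V_*(L_*)=0,\qquad -\mu V_*'(L_*)=c,
\end{cases}
\end{equation}
and each solution vanishes, spreads at speed $c_0$, or approaches $V_*(x-ct)$. The third case is a sharp threshold between the first two.

The proof in \cite{DWZ} relies on the zero number. For $N\ge2$ this tool cannot be recovered by assuming radial symmetry, because the environment destroys that symmetry. Our first theorem classifies the dynamics nonetheless. For $c<c_0$ we define a spherical cap and the sector that it spans:
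\[
\cD=\{X:\ |X|<c_0,\ x>c\},\qquad \cS=\{X:\ |X|\le c_0,\ c_0x\ge c|X|\}.
\]

\begin{theo}\label{T1}
Let $N\ge2$ and $0<c<c_0$, and let $u$ solve \eqref{P} with $u_0$ as in \eqref{u0}. Then one and only one of the following holds.

\smallskip\noindent
{\bf (i) Vanishing:} $\Omega_\infty$ is bounded and $\|u(t,\cdot)\|_\infty\to0$ as $t\to\infty$.

\smallskip\noindent
{\bf (ii) Spreading:} there is $C>0$ such that, for every compact set $E$ in the interior of $\cS$ and all large $t$,
\[
tE\subset\Omega(t)\subset t\cS+B_C.
\]
Moreover, as $t\to\infty$, $u(t,tX)\to1$ locally uniformly in $\cD$ and $u(t,tX)\to0$ locally uniformly in $\R^N\setminus\overline\cD$.

\smallskip\noindent
{\bf (iii) Borderline spreading:} there are $C,\gamma>0$ such that, for all $t\ge0$,
\begin{gather*}
|h(t)-ct|\le C,\qquad \Omega(t)\subset\{x>-C,\ |y|<C\},\\
\|u(t,\cdot)\|_\infty\ge 1/C,\qquad u(t,X)\le Ce^{\gamma(x-ct)}.
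\end{gather*}
\end{theo}

The third alternative does occur, and it is a sharp threshold.

\begin{theo}\label{T2}
Let $N\ge2$ and $0<c<c_0$.
\begin{itemize}
\item[(a)] Let $u,v$ be the solutions with initial functions $u_0\le v_0$, $u_0\not\equiv v_0$, both satisfying \eqref{u0}. Then $u$ vanishes or $v$ spreads.
\item[(b)] Let $u_0=\sigma\phi$, with $\phi$ satisfying \eqref{u0} and $\sigma>0$. There is $\sigma_0\in(0,\infty]$ such that we have vanishing for $\sigma<\sigma_0$, borderline spreading for $\sigma=\sigma_0$, and spreading for $\sigma>\sigma_0$. There is $R_*=R_*(N,\mu,c)$ such that $\sigma_0<\infty$ whenever $\Omega_0\cap\{x\ge0\}$ contains a closed ball of radius $R_*$.
\end{itemize}
\end{theo}

By Theorem \ref{T1}, no solution approaches the planar wave $V_*$ when $N\ge2$. The next result provides waves that have the geometry of the borderline case.

\begin{theo}\label{T3}
Let $N\ge2$ and $0<c<c_0$. There is a continuous function $\Phi:\R^N\to[0,1]$, radial and nonincreasing in $|y|$, such that $\Phi(x-ct,y)$ is a weak solution of the first two lines of \eqref{P} for all $t\in\R$. It satisfies $\Phi(\xi,\cdot)\to0$ uniformly as $\xi\to-\infty$, and
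\[
\{\Phi>0\}=\{(\xi,y):\ |y|<R,\ \xi<\Gamma(|y|)\}
\]
for some $R\in(0,\infty)$ and some nonincreasing $\Gamma:[0,R)\to\R$.
\end{theo}

We call $\Phi$ a \emph{travelling finger}. The remaining speeds are easier.

\begin{theo}\label{T4}
If $N\ge2$ and $c\ge c_0$, vanishing happens for every $u_0$ satisfying \eqref{u0}.
\end{theo}

\begin{remark}
\begin{itemize}
\item[(i)] The environment does not depend on $y$, and the free boundary never retreats. Even so, a borderline population travels forever in a corridor of bounded width. The width of the range is either bounded or asymptotic to $2\sqrt{c_0^2-c^2}\,t$.
\item[(ii)] In one respect Theorem \ref{T1} says less than its one-dimensional counterpart: we do not prove that a borderline solution converges to a travelling finger. Uniqueness of the finger and smoothness of its boundary are also left open. The Lyapunov functional of Lemma \ref{planar} applies only to planar solutions.
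\item[(iii)] For the logistic Cauchy problem of \cite{LBSF}, survival does not depend on the size of the initial population. Size thresholds do arise in Cauchy problems with an Allee effect; see Bouhours and Giletti \cite{BG} for shifting environments, and Pol\'a\v cik \cite{Po} for sharp thresholds in $\R^N$.
\end{itemize}
\end{remark}

The results of \cite{DWZ} have been refined in \cite{LD}, and adapted to an improving climate in \cite{HHSD} and to competing species in \cite{LNDD,DLN}. These works are all one-dimensional. The closest results in higher dimensions that we know of are those of Du and Guo \cite{DG}, Du, Matano and Wang \cite{DMW}, and Ding, Du and Guo \cite{DDG}, where the environment does not move.

Three facts replace the zero number. First, a population that has kept pace with the climate for an infinite time, deep inside the favourable region, must spread (Lemma \ref{hair}). This bounds $h(t)-ct$ for solutions that do not spread. Second, $V_*$ is unstable and therefore cannot invade sideways (Lemma \ref{side}). This bounds their width. Third, the free boundaries of strictly ordered solutions cannot touch, even at singular points (Proposition \ref{strong}). This allows us to use the sliding method of \cite{BN}. Throughout, we exploit Duvaut's transformation \cite{Duv} and Caffarelli's techniques for the obstacle problem \cite{Ca}.

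Section 2 contains the tools for weak solutions. Theorem \ref{T1} is proved in Section 3, Theorem \ref{T2} in Section 4, and Theorems \ref{T3} and \ref{T4} in Sections 5 and 6.

\section{Preliminary results}

In this section $N\ge1$ and $c>0$ are arbitrary. We write $\xi=x-ct$, and $p_1$ for the first coordinate of a point $p$. The number $M\ge1$ is an upper bound for the solutions under discussion, and $K=|a_0|+2+2M$. Constants may depend on $N,\mu,c,A$ and $M$.

\subsection{Existence and uniqueness}

Put $\kappa=1/\mu$ and $\cH(w)=w+\kappa\chi_{\{w>0\}}$. Since we shall take limits and truncations, we allow any Lipschitz growth rate $\alpha(t,X)$ with $a_0-2\le\alpha\le1$. A \emph{solution} is a bounded function $H\ge0$, weak-$*$ continuous in $t$ with values in $L^\infty(\R^N)$, such that
\begin{equation}\label{weak}
H_t=\Delta u+\alpha u-u^2,\qquad u=(H-\kappa)^+,
\end{equation}
in distributions. We call $H$ the enthalpy and usually refer to $u$ as the solution. It is \emph{entire} if it is defined for all $t\in\R$. Problem \eqref{P} corresponds to $\alpha=A(\xi)$ and $H(0)=\cH(u_0)$. This is the weak formulation used in \cite{Fr,DG,DDG}.

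Subsolutions and supersolutions are defined by the corresponding inequalities. If $w$ is a classical subsolution where it is positive, and its free boundary is smooth with outward velocity at most $\mu|\nabla w|$, then $\cH(w)$ is a subsolution. The analogous statement holds for supersolutions.

The following estimate comes from the classical duality method; compare \cite{Fr,DDG}. Let $\omega_\gamma(X)=\exp(-\gamma\sqrt{1+|X|^2})$ for $\gamma>0$. Then $|\nabla\omega_\gamma|\le\gamma\omega_\gamma$ and $\Delta\omega_\gamma\le\gamma^2\omega_\gamma$.

\begin{lem}\label{dual}
Let $H_1,H_2$ be bounded and weak-$*$ continuous on $[s,t]$, and let $u_i=(H_i-\kappa)^+$. Suppose that
\[
(H_1-H_2)_t\le\Delta(u_1-u_2)+q\,(u_1-u_2),
\]
where $q$ is bounded and $q\le q_0$ for a constant $q_0\ge0$. Then
\[
\int(H_1-H_2)^+(t)\,\omega_\gamma\le e^{(\gamma^2+q_0)(t-s)}\int(H_1-H_2)^+(s)\,\omega_\gamma .
\]
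\end{lem}

\begin{proof}
Write $m=H_1-H_2$ and $u_1-u_2=\theta m$, with $0\le\theta\le1$. Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le\omega_\gamma$, and a large $R$. Choose smooth $\theta_n\in[1/n,1]$ with $(\theta_n-\theta)/\sqrt{\theta_n}\to0$ in $L^2((s,t)\times B_R)$, and smooth $q_n\le q_0$ converging boundedly a.e.\ to $q$. Solve the backward problem
\[
\varphi_\tau+\theta_n(\Delta\varphi+q_n\varphi)=0\ \text{ in }(s,t)\times B_R,\qquad \varphi|_{\partial B_R}=0,\qquad\varphi(t)=\zeta .
\]
The maximum principle gives $0\le\varphi\le e^{(\gamma^2+q_0)(t-\tau)}\omega_\gamma$. Comparison near $\partial B_R$ with a multiple of $\sin(\sqrt{q_0+1}\,(R-|X|))$ then gives $|\nabla\varphi|\le Ce^{-\gamma R}$ on $\partial B_R$. Multiplying the equation by $\Delta\varphi$ shows that $\iint\theta_n|\Delta\varphi|^2$ is bounded in $n$. Testing the inequality for $m$ with $\varphi$, extended by zero, yields
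\[
\int m(t)\zeta\le\int m(s)\varphi(s)+\iint m\big[(\theta-\theta_n)\Delta\varphi+(\theta q-\theta_nq_n)\varphi\big]+CR^{N-1}e^{-\gamma R}.
\]
Let $n\to\infty$, then $R\to\infty$, and take the supremum over $\zeta$.
\end{proof}

If $H_1$ is a subsolution for $\alpha_1$ and $H_2$ is a supersolution for $\alpha_2\ge\alpha_1$, the lemma applies with $q=\alpha_1-u_1-u_2$. This gives the comparison principle and uniqueness. We also use the following standard facts.

\smallskip
(W1) For each bounded $H(t_0)\ge0$ there is a solution for $t\ge t_0$, and $u\le\max\{1,\|u(t_0)\|_\infty\}$. It is the limit of solutions of uniformly parabolic equations, obtained by smoothing $(\cdot-\kappa)^+$. By the continuity theorem for the Stefan problem with bounded source \cite{DiB,Sa}, $u$ has a modulus of continuity on $\{t\ge t_0+\epsilon\}$ that depends only on $\epsilon,N,\kappa,a_0$ and $M$. In the open set $\{u>0\}$ the equation holds classically. In the whole space $u_t-\Delta u\le\alpha u-u^2$.

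\smallskip
(W2) Consequently, a bounded sequence of solutions with uniformly Lipschitz growth rates has a subsequence converging to a solution. Here $u_n\to u$ locally uniformly after the initial time, and $H_n(t)\to H(t)$ weak-$*$, locally uniformly in $t$. By uniqueness, solutions depend continuously in this sense on weak-$*$ convergent initial enthalpies.

\smallskip
(W3) Let $X^*$ be the reflection of $X$ in the boundary of a half-space $\Pi$. If $\alpha(t,X)\ge\alpha(t,X^*)$ and $H(0,X)\ge H(0,X^*)$ in $\Pi$, then $H(t,X)\ge H(t,X^*)$ in $\Pi$. Indeed, the maximum principle gives this for the smoothed equations. In particular, if $u$ solves \eqref{P} with $\Omega_0\subset B_{R_0}$, and $\nu\in\R^{N-1}$ is a unit vector, then
\begin{equation}\label{mono}
u\text{ is nonincreasing in the direction }(0,\nu)\text{ in }\{y\cdot\nu\ge R_0\}.
\end{equation}
Reflections are used in the same way in \cite{DMW}.

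\smallskip
(W4) For $s<t$ we have $\Omega(s)\subset\Omega(t)$, by comparison with decaying Dirichlet eigenfunctions of small balls. For entire solutions and for solutions of \eqref{P}, every component $G$ of $\Omega(t)$ meets $\Omega(s)$. Otherwise the maximum principle on $(s,t]\times G$ would give $u=0$ there.

\smallskip
Now fix $s$ and define
\[
W(t,X)=\int_s^tu\,d\tau,\qquad F(t,X)=\int_s^t(\alpha u-u^2)\,d\tau .
\]
For $t>s$ we have $\{W(t)>0\}=\Omega(t)$ and
\begin{equation}\label{W}
\Delta W(t)=H(t)-H(s)-F(t),\qquad -KW\le F\le W.
\end{equation}
Hence $W(t)\in W^{2,p}_{loc}$ for all $p<\infty$, and Harnack's inequality gives
\begin{equation}\label{harnack}
\sup_BW(t)\le C_\rho\big(1+\inf_BW(t)\big)
\end{equation}
for every ball $B$ of radius $\rho$, with $C_\rho$ independent of $s$ and $t$. Since $\Delta W(t)=0$ a.e.\ on $\{W(t)=0\}$, we have $H(t)=H(s)$ a.e.\ outside $\Omega(t)$. In particular $H=\cH(u)$ for solutions of \eqref{P}. In any open set where $H(s)=0$,
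\begin{equation}\label{obst}
H=\cH(u),\qquad W_t-\Delta W=F-\kappa\chi_{\{W>0\}}\qquad\text{for }t>s.
\end{equation}
Solutions of \eqref{P} also satisfy
\begin{equation}\label{start}
\overline{\Omega_0}\subset\Omega(t)\quad\text{for }t>0.
\end{equation}
Indeed, on a ball $B\subset\Omega_0$ Hopf's lemma gives $W(t)\ge\epsilon\operatorname{dist}(\cdot,\partial B)$, so the nonnegative $C^1$ function $W(t)$ has no zero on $\partial B$.

The next lemma is Caffarelli's nondegeneracy estimate \cite{Ca} in our setting.

\begin{lem}\label{nondeg}
There is $\epsilon_0>0$ with the following property. If $0<r\le1$, $s<t$, $H(s)=0$ in $B_r(p)$ and $p\in\overline{\Omega(t)}$, then
\[
\sup_{B_r(p)}\int_s^tu\,d\tau\ge\epsilon_0r^2 .
\]
\end{lem}

\begin{proof}
We may assume $W(t)\le\kappa/(2K)$ in $B_r(p)$. Choose $p'\in\Omega(t)\cap B_{r/2}(p)$. By \eqref{obst}, $W-\frac{\kappa}{4N}|X-p'|^2$ is subcaloric in the part of $(s,t]\times B_{r/2}(p')$ where $W>0$. It is positive at $(t,p')$ and nonpositive where $W=0$. So it is positive at a point with $|X-p'|=r/2$, and there $W>\kappa r^2/(16N)$. Finally, $W$ is nondecreasing in time.
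\end{proof}

In particular, the range of a solution of \eqref{P} advances by at most $1$ in time $\epsilon_0/(2M)$, and each $\Omega(t)$ is bounded.

\subsection{Some auxiliary barriers}

Suppose that $\alpha\le A(\xi)$ and that $u$ is a solution for $t>t_0\ge-\infty$. Then
\begin{equation}\label{decay}
u\le\frac1{t-t_0}+\frac{2c}{\varrho}+\frac6{\varrho^2}\qquad\text{where }\varrho:=ct-x-l_0>0,
\end{equation}
because the right side is a supersolution of $w_t=\Delta w-w^2$.

For $s>0$ let
\[
Z_s(z)=\min\{M,\kappa(e^{-sz}-1)^+\}.
\]
The function $Z_s(x-st-x_0)$ satisfies the Stefan condition, and it is caloric where $0<Z_s<M$. It is therefore a supersolution if $\alpha\le0$ on that set. Taking $s=c/2$ gives the following.

\begin{lem}\label{behind}
Let $\alpha\le A(\xi)$ and $\Lambda_1=l_0+\frac2c\log(1+M/\kappa)$. If $H(t_1)=0$ for $x>ct_1-\Lambda_1$, then for $t\ge t_1$ we have $H(t)=0$ for $x>ct-l_0-\frac c2(t-t_1)$.
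\end{lem}

The next lemma shows that the convex hull of the range is determined, up to a bounded error, by what happens near or ahead of the habitat edge.

\begin{lem}\label{wake}
There is $\Lambda>0$ with the following property. Let $\alpha\le A(\xi)$, and let $u$ be a solution for $t>t_0\ge-\infty$ with $H=\cH(u)$. For $t\ge t_0+\Lambda$ put
\[
\cA(t)=\Omega(t_0+\Lambda)\cup\bigcup_{s\le t}\big(\Omega(s)\cap\{x\ge cs-\Lambda\}\big),\qquad\Omega(-\infty):=\emptyset .
\]
Then, for every unit vector $\nu$ for which the left side is finite,
\[
\sup_{\Omega(t)}X\cdot\nu\le2+\sup_{\cA(t)}X\cdot\nu .
\]
\end{lem}

\begin{proof}
Choose $p\in\Omega(t)$ with $\Omega(t)\subset\{(X-p)\cdot\nu<1\}$. It suffices to show that $B_1(p)$ meets $\cA(t)$. Suppose it does not, and let
\[
s=\max\{t_0+\Lambda,\ (p_1+\Lambda-1)/c\}.
\]
Then $s<t$ and $B_1(p)\cap\Omega(s)=\emptyset$.

For $t'\in[s,t]$ put $\tau=\Lambda+t'-s$. Then $t'-t_0\ge\tau$ and $ct'-p_1\ge\min\{1,c\}\tau-1$. Fix a small $\delta=\delta(c)>0$. For large $\Lambda$, on the cylinder $[t'-\delta\tau,t']\times B_{\sqrt{\delta\tau}}(p)$, both $\varrho$ and the time elapsed since $t_0$ are at least $\delta\tau$. On this cylinder $u$ is subcaloric, $u\le C/\tau$ by \eqref{decay}, and $u=0$ for $(X-p)\cdot\nu\ge1$. The boundary Lipschitz estimate for the heat equation in a half-cylinder gives $u(t',\cdot)\le C\tau^{-3/2}$ in $B_1(p)$, with $C$ independent of $\Lambda$. Hence $\int_s^tu\le2C\Lambda^{-1/2}$ in $B_1(p)$. For large $\Lambda$ this contradicts Lemma \ref{nondeg}.
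\end{proof}

\begin{lem}\label{seed}
For each $s\in(0,c_0)$ there is a continuous, radially nonincreasing function $\Theta_s$, with $0\le\Theta_s<1$ and $\{\Theta_s>0\}=B_{R_s}$, which has the following property. For every $p$ and every vector $\mathbf v$ with $|\mathbf v|\le s$, the function $\Theta_s(X-p-t\mathbf v)$ is a subsolution as long as $\alpha=1$ on its support.
\end{lem}

\begin{proof}
Fix $s'\in(s,c_0)$. By \cite[Section 3.2]{GLZ} (see also \cite[Section 2.2]{DWZ}), there are $L>0$ and a positive solution of
\[
V''+s'V'+V-V^2=0\ \text{ in }(0,L),\qquad V(0)=V(L)=0,\qquad-\mu V'(L)=s'.
\]
It satisfies $V<1$, so its only critical point $z_0$ is its maximum point. Put $r_0=1+(N-1)/(s'-s)$ and $R_s=r_0+L-z_0$. Define $\Theta_s(X)=V(z_0+(|X|-r_0)^+)$ in $B_{R_s}$ and $\Theta_s=0$ outside. For $w=\Theta_s(X-p-t\mathbf v)$, the quantity $w_t-\Delta w-w+w^2$ is negative on the central plateau. On the annulus it is at most $(s+\frac{N-1}{r_0}-s')|V'|\le0$. The boundary velocity is at most $s<s'=\mu|\nabla w|$.
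\end{proof}

\subsection{A strong comparison principle}

The following result requires no regularity of the free boundaries. The auxiliary function in its first step is borrowed from Caffarelli's proof of directional monotonicity \cite{Ca}.

\begin{prop}\label{strong}
Let $u\le v$ be solutions on $[s,t_0]$ with growth rates $\alpha_u\le\alpha_v$, and let $p\in\overline{\{u(t_0,\cdot)>0\}}$. Assume that both enthalpies vanish near $p$ at time $s<t_0$. Assume also that $u<v$ at all points near $(t_0,p)$ at which $t\le t_0$ and $u>0$. Then $u(t_0,p)<v(t_0,p)$.
\end{prop}

\begin{proof}
Otherwise $u(t_0,p)=v(t_0,p)=0$. Define $W_u,F_u,W_v,F_v$ as in Section 2.1. These functions are continuous and vanish at $(t_0,p)$. Moreover $F_v-F_u\ge-K(W_v-W_u)$.

\smallskip\noindent
{\bf Step 1.} \emph{There is $\theta>1$ with $W_v(t_0)\ge\theta W_u(t_0)$ near $p$.}

Choose $Q=[t_0-r^2,t_0]\times\overline{B_r(p)}$ so small that the hypotheses apply in $Q$ and $KW_u\le\kappa/2$ there. By \eqref{obst}, the nonnegative function $D=e^{K(t-t_0)}(W_v-W_u)$ is supercaloric in $Q\cap\{W_u>0\}$. By hypothesis it is positive on this set. Let $\eta=\kappa/(4N+2)$, and choose $C$ with $CD\ge W_u$ on the compact set $Q\cap\{W_u\ge\eta r^2/4\}$. Then $CD-W_u\ge-\eta r^2/4$ in $Q$.

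For $p'\in B_{r/2}(p)$ consider
\[
CD-W_u+\eta\big(|X-p'|^2+t_0-t\big).
\]
This function is supercaloric in $Q\cap\{W_u>0\}$. It is nonnegative where $W_u=0$ and on the parabolic boundary of $Q$. Hence it is nonnegative at $(t_0,p')$, which proves the claim with $\theta=1+1/C$.

\smallskip\noindent
{\bf Step 2.} \emph{The constant $\theta$ can always be improved.}

We work at time $t_0$. The functions $W_u,W_v$ are nonnegative and have bounded Laplacians near $p$. By Harnack's inequality, for $X$ near $p$,
\[
W_v(X)\le C_1|X-p|^2,\qquad W_u(X)\le C_1\rho(X)^2,
\]
where $\rho(X)=\operatorname{dist}(X,\{W_u=0\})\le|X-p|$. Let $\theta^*$ be the supremum of those $\theta$ for which $W_v\ge\theta W_u$ in some neighbourhood of $p$. Step 1 gives $\theta^*>1$, and Lemma \ref{nondeg} gives $\theta^*\le C_1/\epsilon_0$.

Let $1<\theta<\theta^*$. In $\{W_u>0\}$, both $\Delta W_u$ and $\Delta W_v$ tend to $\kappa$ as $X\to p$. So if $X$ is close to $p$ and $W_u(X)>0$, then on $B_{\rho(X)}(X)$ we have
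\[
W_v-\theta W_u\ge0,\qquad-\Delta(W_v-\theta W_u)\ge(\theta-1)\kappa/2 .
\]
It follows that
\[
(W_v-\theta W_u)(X)\ge\frac{(\theta-1)\kappa}{4N}\rho(X)^2\ge\frac{(\theta-1)\kappa}{4NC_1}W_u(X).
\]
Thus $\theta^*\ge\theta+(\theta-1)\kappa/(4NC_1)$. Letting $\theta\uparrow\theta^*$ gives a contradiction.
\end{proof}

\section{The trichotomy}

In Sections 3--5 we assume $0<c<c_0$, and we fix
\[
c_1=(c+c_0)/2,\qquad\Theta=\Theta_{c_1},\qquad R_*=R_{c_1}.
\]
A solution of \eqref{P} is called \emph{seeded} if $u(t_0,\cdot)\ge\Theta(\cdot-p)$ for some $t_0\ge0$ and some $p$ with $p_1\ge ct_0+R_*$. The alternatives of Theorem \ref{T1} exclude one another, so that theorem follows from the next one.

\begin{theo}\label{three}
Let $u$ solve \eqref{P}. Then
\begin{itemize}
\item[(i)] $u$ spreads if it is seeded;
\item[(ii)] $u$ vanishes if $h(t_1)\le ct_1-\Lambda_1$ for some $t_1\ge0$;
\item[(iii)] borderline spreading happens in all other cases.
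\end{itemize}
\end{theo}

\subsection{Properties of entire solutions}

We consider entire solutions $U$ whose enthalpy satisfies, for some $L$,
\begin{equation}\label{E}
H=0\quad\text{for }x>ct+L,\ t\le0 .
\end{equation}
For these $H=\cH(U)$ by \eqref{obst}, and $U\le1$ by comparison with the logistic ODE. If $U\not\equiv0$, then by (W4) each $\Omega(t)$ is nonempty, and $x$ is unbounded below on each of its components.

\begin{lem}\label{hair}
Let $U\not\equiv0$ be an entire solution satisfying \eqref{E}. Suppose that $\alpha=1$ for $\xi\le\xi_0$, for some $\xi_0$. Then $U(t,\cdot)\to1$ locally uniformly as $t\to\infty$.
\end{lem}

\begin{proof}
We claim that some $\varphi\in H^1_0(\Omega(0))$ satisfies $\int|\nabla\varphi|^2<\int\varphi^2$. This is clear if $\Omega(0)$ contains arbitrarily large balls. Suppose it does not, and let $W=\int_{-\infty}^0U\,dt$. Locally this is an integral over a bounded interval, so \eqref{W} gives
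\[
\Delta W\ge\kappa\chi_{\{W>0\}}-W.
\]
Every ball of some fixed radius contains a zero of $W$, so $W$ is bounded by \eqref{harnack}. Hence $-\Delta W\le(1-\delta)W$ with $\delta=\kappa/\sup W$. Multiplying by $W\omega_\gamma^2$ and integrating, we get
\[
\int|\nabla(W\omega_\gamma)|^2\le(1-\delta+\gamma^2)\int(W\omega_\gamma)^2 .
\]
The claim follows with $\varphi=W\omega_\gamma$ and $\gamma^2<\delta$.

There is therefore a smooth bounded domain $G\Subset\Omega(0)$ whose first Dirichlet eigenvalue is less than $1$. For large $t$ we have $\alpha=1$ in $G$, so $U$ stays above a small multiple of the eigenfunction. Thus $\int_0^tU\to\infty$ in $G$, and by \eqref{harnack} the same is true uniformly on every ball. Every ball is therefore eventually contained in $\Omega(t)$. Comparison with the logistic Dirichlet problem on large balls gives $U\to1$.
\end{proof}

The next proof uses a weighted energy of Fife--McLeod type \cite{FM}, with an extra term for the free boundary. We extend $V_*$ by zero beyond $L_*$.

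\begin{lem}\label{planar}
Let $P(t,x)\not\equiv0$ be a one-dimensional entire solution with $\alpha=A(\xi)$ that satisfies \eqref{E}. Then its range is an interval $(-\infty,h(t))$. As $t\to-\infty$, we have $h(t)-ct\to L_*$ and $P(t,\xi+ct)\to V_*(\xi)$ locally uniformly.
\end{lem}

\begin{proof}
The range is a half-line because its components are unbounded below. Let $g(t)=h(t)-ct$, so that $g\le L$ for $t\le0$. If $g(t_n)\le-\Lambda_1$ along a sequence $t_n\to-\infty$, Lemma \ref{behind} gives $P\equiv0$. So $g$ is bounded on $(-\infty,0]$.

We check that $P$ is classical. For $t\le t'$, $P$ is a bounded subsolution of $w_t=w_{xx}+w$ that vanishes for $x\ge h(t')$. Hence $P(t,x)\le C(h(t')-x)^+$. Lemma \ref{nondeg}, with $p=h(t')$ and $r=\min\{1,h(t')-h(t)\}$, gives $\epsilon_0r^2\le Cr(t'-t)$. So $h$ is Lipschitz. By $L^p$ estimates for $P(t,z+h(t))$ in $z<0$, the derivative $P_x$ is H\"older continuous up to the boundary. Then \eqref{weak} gives $\kappa h'=-P_x(t,h(t))$. Schauder estimates now provide uniform $C^{1+\beta/2,2+\beta}$ bounds for some $\beta>0$.

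Put $w(t,\xi)=P(t,\xi+ct)$ and
\[
\mathcal E(t)=\int_{-\infty}^{g(t)}e^{c\xi}\Big(\frac{w_\xi^2}2-\frac{Aw^2}2+\frac{w^3}3\Big)d\xi+\frac{c\kappa^2}2e^{cg(t)} .
\]
At $\xi=g(t)$ we have $w_t=-g'w_\xi$ and $w_\xi=-\kappa(c+g')$. Therefore
\[
\mathcal E'(t)=-\int_{-\infty}^{g}e^{c\xi}w_t^2\,d\xi-\frac{\kappa^2}2e^{cg}(g')^2(2c+g').
\]
Here $2c+g'\ge c$, and $\mathcal E$ is bounded for $t\le0$. So every limit of time translates of $(g,w)$ as $t\to-\infty$ is stationary. Such a limit satisfies the free boundary condition, is positive by the strong maximum principle, and tends to $0$ at $-\infty$ by \eqref{decay}. It solves \eqref{Vstar}, and so it equals $(L_*,V_*)$.
\end{proof}

\begin{lem}\label{side}
Let $U(t,x,z)$, $(x,z)\in\R^2$, be an entire solution that satisfies \eqref{E} and is nonincreasing in $z$. Suppose that $\alpha\le A(\xi)$, with equality for all $z$ below some constant. If $U=0$ for $z\ge L$, $t\le0$, then $U\equiv0$.
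\end{lem}

\begin{proof}
Suppose $U\not\equiv0$. By (W2), $U$ increases locally uniformly, as $z\to-\infty$, to a solution $P(t,x)$ to which Lemma \ref{planar} applies. We use the variables $(t,\xi,z)$, and write $\xi=g(t)$ for the free boundary of $P$.

\smallskip\noindent
{\bf Step 1.} \emph{A test function expressing the instability of $V_*$.}

Let $\mathcal L\psi=\psi''-c\psi'+(A-2V_*)\psi$, and let $\xi_1<L_*$ be the largest zero of $V_*'$ in $(-\infty,L_*)$. By \eqref{Vstar}, the function $\psi_0=-e^{c\xi}V_*'$ satisfies
\[
\psi_0>0,\quad\mathcal L\psi_0=e^{c\xi}A'V_*\ge0\ \text{ in }(\xi_1,L_*),\qquad\psi_0(\xi_1)=0,\quad\psi_0'(L_*)=0 .
\]
The operator $\mathcal L$ is symmetric for the weight $e^{-c\xi}$. So its largest eigenvalue on $(\xi_1,L_*)$, with these boundary conditions, is nonnegative. On the larger interval $(\xi_0,L_*)$, where $\xi_0=\xi_1-1$, it is positive. It stays positive if the Neumann condition is replaced by $\psi'=-\eta\psi$ with small $\eta>0$. We obtain $\lambda>0$ and $\psi$ with
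\[
\mathcal L\psi=\lambda\psi,\quad\psi>0\ \text{ in }(\xi_0,L_*],\qquad\psi(\xi_0)=0,\quad\psi'(L_*)<0 .
\]
Extend $\psi$ by zero to the left, and as a solution of the ODE to the right. Choose $0<\delta<\min\{1,\lambda/4\}$ so small that
\begin{equation}\label{psi}
-c\psi'\ge\delta\psi>0\quad\text{on }[L_*-\delta,L_*+\delta].
\end{equation}
By Lemma \ref{planar} there are $t_1<0$ and $m_0>0$ such that, for $t\le t_1$,
\[
g<L_*+\delta,\qquad P\le V_*+\delta\ \text{ for }\xi\ge\xi_0,\qquad P\ge m_0\ \text{ on }[\xi_0-1,L_*-\delta/2].
\]
Put $I=[\xi_0,L_*-\delta]$ and
\[
Y(t)=\min\{z:\ U(t,\xi,z)=0\text{ for some }\xi\in I\}.
\]
Then $Y\le L$. Since $U\to P$, the function $Y$ is bounded below on bounded subsets of $(-\infty,t_1]$.

\smallskip\noindent
{\bf Step 2.} \emph{There is $T>0$ such that, for each $t\le t_1-T$, we have $Y(s)\le Y(t)-1$ for some $s\in(t,t+T]$.}

Fix $t$ and let $I'=[Y(t)-1-\pi/\sqrt\delta,\,Y(t)-1]$. Define
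\[
\Psi=\psi(\xi)\sin\big(\sqrt\delta\,(Y(t)-1-z)\big)\chi_{I'}(z),\qquad
J(s)=\iint\big(\cH(P)-\cH(U)\big)(s)\,\Psi\,d\xi\,dz .
\]
Note that $\cH(P)-\cH(U)=P-U+\kappa\chi_{\{P>0=U\}}$, and that this vanishes for $\xi\ge g$. Clearly $J\le C$, with $C$ independent of $t$.

We also have $J(t)\ge j_0>0$, with $j_0$ independent of $t$. Indeed, $P-U\ge m_0$ at some point $(t,\xi',Y(t))$ with $\xi'\in I$. By uniform continuity there is a fixed $\rho>0$ such that $P-U\ge m_0/2$ at time $t-\rho$ on the disc of radius $\rho$ about $(\xi',Y(t))$. In the strip $\xi_0-1<\xi<L_*-\delta/2$, the function $P-U$ is a nonnegative supersolution of $w_t=\Delta w+cw_\xi-Kw$. So it has a fixed positive lower bound on $\{t\}\times I\times I'$.

The singular part of $\Delta\Psi$ is nonnegative, and $A-P-U\ge A-2V_*-2\delta$ for $\xi\ge\xi_0$. Hence \eqref{weak} gives, for $s\le t_1$,
\[
J'(s)\ge(\lambda-3\delta)\iint(P-U)\Psi-c\kappa\iint_{\{P>0=U\}}\Psi_\xi .
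\]
As long as $Y(s)>Y(t)-1$, only points with $|\xi-L_*|\le\delta$ contribute to the last integral. Then \eqref{psi} gives $J'\ge\delta J$. The claim follows for any $T$ with $j_0e^{\delta T}>C$.

\smallskip\noindent
{\bf Step 3.} \emph{Conclusion.}

Start at time $t_1-nT$ and apply Step 2 repeatedly. Since $Y$ is bounded below on $[t_1-nT,t_1]$, we reach $(t_1-T,t_1]$ after finitely many steps. At least $n$ steps are needed. So $\inf_{[t_1-T,t_1]}Y\le L-n$ for every $n$, which is impossible.
\end{proof}

\subsection{The case of spreading}

\begin{proof}[Proof of Theorem \ref{three} (i)]
Let $\cD_s=\{|X|<s,\ x>c\}$. Suppose that $u(t_0)\ge\Theta_s(\cdot-p)$, where $s\in(c,c_0)$ and $p_1\ge ct_0+R_s$. Applying Lemma \ref{seed} with every $\mathbf v\in\cD_s$, we get
\[
u(t,\cdot)\ge\Theta_s(0)>0\quad\text{on }p+(t-t_0)\cD_s .
\]
If $t_n\to\infty$ and $X_n$ stays in a compact subset of $\cD_s$, every limit of $u(t_n+\cdot,t_nX_n+\cdot)$ is a bounded entire solution of $w_t=\Delta w+w-w^2$ with positive infimum. It therefore equals $1$. Hence $u(t,tX)\to1$ locally uniformly in $\cD_s$.

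By assumption this argument applies with $s=c_1$. Its conclusion shows that, at a later time, it applies with any $s\in(c,c_0)$. This gives the convergence in $\cD$. Each interior point of $\cS$ lies in $\theta\cD$ for some $\theta\in(0,1]$, and $\Omega(\theta t)\subset\Omega(t)$. By compactness, $tE\subset\Omega(t)$ for large $t$.

In the one-dimensional problem with growth rate $1$, the free boundary stays below $c_0t+C$ \cite{DMZ}. Using such a solution as a planar supersolution in every direction, we get $\Omega(t)\subset B_{c_0t+C}$. Together with \eqref{decay}, this gives the convergence to $0$ outside $\overline\cD$.

There is a constant $\theta_0$ such that $|X|\le c_0s+C$ and $x\ge cs-\Lambda$ imply $X+\theta_0c_1\e\in(s+\theta_0)\overline\cD$. So $\cA(t)$ lies within a bounded distance of $t\cS$. Since $\cS$ is convex, Lemma \ref{wake} gives the same for $\Omega(t)$.
\end{proof}

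\subsection{The case of vanishing}

The following lemma contains Theorem \ref{three} (ii). It holds for every $c>0$.

\begin{lem}\label{vanish}
A solution of \eqref{P} vanishes if one of the following holds at some time $t_1\ge0$:
\begin{itemize}
\item[(a)] $h(t_1)\le ct_1-\Lambda_1$;
\item[(b)] $h(t_1)\le ct_1+L$ and $\|u(t_1)\|_\infty\le\epsilon_0e^{-T}$, where $L\ge0$ and $T=(L+1+\Lambda_1)/c$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), Lemma \ref{behind} gives $h(t)-ct\to-\infty$. So $\cA(t)$ is eventually independent of $t$, and $\Omega_\infty$ is bounded by Lemma \ref{wake}. Then \eqref{decay} gives $\|u(t)\|_\infty\to0$.

In case (b), the bound $\|u(t)\|_\infty\le e^{t-t_1}\|u(t_1)\|_\infty$ gives $\sup_X\int_{t_1}^{t_1+T}u<\epsilon_0$. By Lemma \ref{nondeg}, $h(t_1+T)\le h(t_1)+1\le c(t_1+T)-\Lambda_1$. So (a) holds at time $t_1+T$.
\end{proof}

\subsection{The case of borderline spreading}

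\begin{prop}\label{confine}
If a solution of \eqref{P} is not seeded, there is $C$ such that
\[
\Omega(t)\subset\{-C<x<ct+C,\ |y|<C\}\quad\text{for all }t\ge0 .
\]
\end{prop}

\begin{proof}
The bound $x>-C$ is Lemma \ref{wake} with $\nu=-\e$.

\smallskip\noindent
{\bf Step 1.} \emph{There is $L>0$ with $h(t)\le ct+L$ for all $t$.}

Otherwise there are $t_n\to\infty$ and $X_n=(x_n,y_n)\in\Omega(t_n)$ such that $\xi_n=x_n-ct_n\to\infty$ and $h(t)-ct\le\xi_n+1$ for $t\le t_n$. A subsequence of $u(t_n+t,X_n+X)$ converges to an entire solution $U$ with $\alpha\equiv1$, which satisfies \eqref{E} with $L=1$. The ball $B_1(X_n)$ does not meet $\Omega(t_n-2/c)$, so $U\not\equiv0$ by Lemma \ref{nondeg}.

By Lemma \ref{hair}, $U(T,\cdot)>\Theta(0)$ on $\overline{B_{R_*}}$ for some $T$. For large $n$ we get $u(t_n+T)\ge\Theta(\cdot-X_n)$ and $x_n-c(t_n+T)\ge R_*$. So $u$ is seeded, contrary to our assumption.

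\smallskip\noindent
{\bf Step 2.} \emph{The width is bounded.}

By Lemma \ref{wake} it suffices to bound $\rho(t)=\sup_{\cA(t)}|y|$. Suppose that $\rho(t)\to\infty$. Then there are $t_n\to\infty$ and $X_n=(x_n,y_n)\in\Omega(t_n)$ with
\[
x_n\ge ct_n-\Lambda,\qquad|y_n|\ge\rho(t_n)-1,\qquad|y_n|\to\infty .
\]
Lemma \ref{wake} gives $\Omega(t_n)\subset\{|y|\le|y_n|+3\}$. Along a subsequence $y_n/|y_n|\to\nu_0$, and $u(t_n+t,ct_n+x,y_n+y)$ converges to an entire solution $U$ with $\alpha=A(\xi)$. It satisfies \eqref{E} by Step 1, and it vanishes for $z:=y\cdot\nu_0\ge3$, $t\le0$.

By \eqref{mono}, $U$ is nonincreasing in every direction $(0,\nu)$ with $\nu\cdot\nu_0>0$. By continuity this remains true when $\nu\cdot\nu_0=0$. So $U$ depends only on $(t,x,z)$ and is nonincreasing in $z$. Lemma \ref{side} gives $U\equiv0$.

On the other hand, $x_n-ct_n$ is bounded, and $B_1(X_n)$ does not meet the range at time $t_n-(L+\Lambda+1)/c$. So $U\not\equiv0$ by Lemma \ref{nondeg}, a contradiction.
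\end{proof}

\begin{proof}[Proof of Theorem \ref{three} (iii)]
Here $u$ is not seeded and $h(t)>ct-\Lambda_1$ for all $t$. Proposition \ref{confine} gives the remaining bounds on $h$ and $\Omega(t)$. Since $u$ does not vanish, Lemma \ref{vanish} (b) gives $\inf_t\|u(t)\|_\infty>0$.

Let $C$ be as in Proposition \ref{confine}, and let $\gamma>0$ solve $\gamma^2+c\gamma=C^{-2}$. Then $e^{\gamma(x-ct)}\cos(y_1/C)$ is caloric, and $\cos(y_1/C)\ge\cos1$ on the range. In $\{\xi<-l_0\}$ the function $u$ is subcaloric, so it lies below a multiple of this function on the range. In $\{\xi\ge-l_0\}$ we use $u\le M$. This proves the exponential bound.
\end{proof}

\section{Parameterized initial function and the sharp threshold}

For $\tau>0$ write $v^\tau(t,X)=v(t,X+\tau\e)$. If $v$ has growth rate $A(\xi)$, then $v^\tau$ has growth rate $A(\xi+\tau)\ge A(\xi)$. In \cite{DWZ} this observation is combined with convergence to $V_*$. We combine it with sliding, which does not require us to identify the limit.

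\begin{lem}\label{slide}
Let $U,V$ be entire solutions with $\alpha=A(\xi)$ whose enthalpies vanish outside $\{\xi\le C,\ |y|\le C\}$. If $U\le V^{\tau_0}$ for some $\tau_0>0$, then $U\equiv0$.
\end{lem}

\begin{proof}
Suppose $U\not\equiv0$. Then there is a largest $\tau\ge\tau_0$ with $U\le V^\tau$. We claim that
\begin{equation}\label{gap}
\inf\{(V^\tau-U)(t,X):\ U(t,X)>0,\ x-ct\ge-l_0\}>0 .
\end{equation}
If not, take a minimizing sequence $(t_n,X_n)$. Along a subsequence $X_n-ct_n\e\to p$, with $p_1\ge-l_0$. The translates of $U$ and $V^\tau$ by $(t_n,ct_n\e)$ converge to solutions $\hat U\le\hat V$, with growth rates $A(\xi)$ and $A(\xi+\tau)$, and $\hat U(0,p)=\hat V(0,p)$. At time $s=-(C+l_0+2)/c$, the enthalpies of the translates and of the limits vanish in $B_2(p)$. Applying Lemma \ref{nondeg} to the translates of $U$, with every small radius, we see that $p\in\overline{\{\hat U(0,\cdot)>0\}}$.

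Suppose that $\hat U=\hat V>0$ at a point $(t',X')$ with $\xi>-l_0-\tau$. By the strong maximum principle, equality holds on the component of $\{\hat U(t',\cdot)>0\}$ containing $X'$. Since $x$ is unbounded below on this component, it contains a point with $-l_0-\tau<\xi<0$. There $\hat V-\hat U$ attains its minimum, and yet
\[
(\partial_t-\Delta)(\hat V-\hat U)=\big(A(\xi+\tau)-A(\xi)\big)\hat U>0 .
\]
This is impossible. So $\hat U<\hat V$ wherever $\hat U>0$ near $(0,p)$. Proposition \ref{strong} now gives $\hat U(0,p)<\hat V(0,p)$. This contradiction proves \eqref{gap}.

By \eqref{gap} and uniform continuity, there is $\tau'>\tau$ such that $U\le V^{\tau'}$ in $\{\xi\ge-l_0\}$. Since $A\le0$ elsewhere, Lemma \ref{dual} applies to $U$ and $V^{\tau'}$ with
\[
q=\min\{A(\xi)-U-V^{\tau'},\,0\},\qquad q_0=0 .
\]
With $\gamma=c/2$ it gives
\[
\int\big(\cH(U)-\cH(V^{\tau'})\big)^+(t)\,\omega_\gamma\le C'e^{\gamma^2(t-s)}e^{\gamma cs}\to0\quad\text{as }s\to-\infty .
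\]
Thus $U\le V^{\tau'}$ everywhere, contrary to the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Suppose that $u$ does not vanish and $v$ does not spread. Since $u\le v$, both are borderline solutions. Denote their ranges by $\Omega_u(t)$ and $\Omega_v(t)$.

We first show that $u<v$ in $\Omega_u(t)$ for $t>0$. This set is connected by (W4). If equality held at one of its points, the strong maximum principle would give $u=v$ on $(0,t]\times\Omega_u(0)$, and hence $u_0=v_0$ in $\Omega_u(0)$. Then $v_0=0$ on $\partial\Omega_u(0)$. Since $\Omega_v(0)$ is connected, we would have $u_0\equiv v_0$.

Next, $v(1,p)>0$ for every $p\in\partial\Omega_u(1)$. For $p\in\overline{\Omega_v(0)}$ this is \eqref{start}. For other $p$ it is Proposition \ref{strong} with $s=0$. So $u(1)<v(1)$ on the compact set $\overline{\Omega_u(1)}$, and $u(1)\le v^{\tau_0}(1)$ for some $\tau_0>0$. By comparison, $u\le v^{\tau_0}$ for all $t\ge1$.

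Translate $u$ and $v$ by $(n,cn\e)$ and let $n\to\infty$ along a subsequence. The limits $U,V$ satisfy the hypotheses of Lemma \ref{slide}. By Theorem \ref{T1} (iii), the maximum of $u(n,\cdot)$ is bounded away from zero and is attained within a bounded distance of $cn\e$. So $U\not\equiv0$, a contradiction.

(b) Let $u_\sigma$ be the solution with $u_0=\sigma\phi$. Let $\Sigma_1$ and $\Sigma_2$ be the sets of $\sigma$ for which $u_\sigma$ vanishes and spreads, respectively. On bounded sets of $\sigma$ we may use a common $M$. By Lemma \ref{vanish} (b) with $t_1=0$, the set $\Sigma_1$ contains all small $\sigma$.

The set $\Sigma_1$ is open. Indeed, let $\sigma\in\Sigma_1$, with $\Omega_\infty\subset B_R$, and put $T=(R+1+\Lambda_1)/c$. For $\sigma'$ near $\sigma$, the ranges at time $T$ lie in a fixed ball. By (W2), $\int_0^Tu_{\sigma'}\le\epsilon_0/2$ outside $B_R$. By Lemma \ref{nondeg}, the range of $u_{\sigma'}$ at time $T$ lies in $B_{R+1}$, and Lemma \ref{vanish} (a) applies.

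The set $\Sigma_2$ is also open. At a large time, a spreading solution exceeds $\Theta(0)$ on a closed ball of radius $R_*$ in $\{x\ge ct\}$. By (W2), nearby solutions are seeded.

By comparison, $\Sigma_1=(0,\sigma_0)$ for some $\sigma_0\in(0,\infty]$. If $\sigma_0<\infty$, then $\sigma_0$ belongs to neither of the two open sets, so it gives borderline spreading. By (a), every $\sigma>\sigma_0$ lies in $\Sigma_2$. Finally, if $\Omega_0\cap\{x\ge0\}$ contains a closed ball of radius $R_*$, then $u_\sigma$ is seeded at time $0$ for large $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We truncate the environment and find an intermediate wave by a fixed point index count, as in Amann's three solutions theorem \cite{Am}. The results of Section 3.1 then allow us to remove the truncation. In this section $M=1$. For $k>2R_*+2$ put
\[
A_k(X)=A(x)-2\min\{1,(|X|-k)^+\},\qquad\alpha(t,X)=A_k(X-ct\e).
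\]
Then $A_k\le A$, with equality in $B_k$, and $A_k\le-1$ outside $B_{k+1}$. Let $p_*=(R_*+1)\e$ and $\Theta_*=\Theta(\cdot-p_*)$.

\begin{lem}\label{trunc}
There is an entire solution $\Phi_k(X-ct\e)$ with this growth rate that satisfies \eqref{E}, is radial and nonincreasing in $|y|$, and is such that $\Phi_k\not\equiv0$ and $\Phi_k\not\ge\Theta_*$.
\end{lem}

\begin{proof}
Let $L_k=k+1+c^{-1}\log(1+1/\kappa)$, so that $Z_c(x-ct-L_k)$ is a supersolution. Let $\cC$ be the set of functions $H_0$, radial and nonincreasing in $|y|$, with
\[
0\le H_0\le\cH\big(Z_c(x-L_k)\big).
\]
This set is convex and weak-$*$ compact. Its topology is given by the norm $\sum_j2^{-j}|\int H_0\varphi_j|$, where $(\varphi_j)$ is dense in the unit ball of $L^1$. By comparison, (W2) and (W3), the formula $S_tH_0=H(t,\cdot+ct\e)$ defines a continuous semiflow on $\cC$.

\smallskip\noindent
{\bf Step 1.} \emph{There is a ball $O_0$ about $0$ in $\cC$ such that $S_t\to0$ uniformly on $\overline{O_0}$ as $t\to\infty$.}

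Let $T=(L_k+1+\Lambda_1)/c$. If $H_0$ is close to $0$, then by (W2) we have $\int_0^Tu\le\epsilon_0/2$ within distance $1$ of the segment $\{x\e:\ L_k+1\le x\le L_k+cT\}$. By Lemma \ref{nondeg}, this segment does not meet $\Omega(T)$. Since $h(T)\le L_k+cT$ and $u$ is nonincreasing in $|y|$, we get $H(T)=0$ for $x>L_k+1=cT-\Lambda_1$. Now apply Lemma \ref{behind}.

\smallskip\noindent
{\bf Step 2.} \emph{The set $\cC_1=\{H_0\in\cC:H_0\ge\cH(\Theta_*)\}$ has a convex open neighbourhood $O_1$ in $\cC$ with $S_t\overline{O_1}\subset\cC_1$ for $t\ge1$.}

The set $\cC_1$ is nonempty, compact and convex. It is positively invariant by Lemma \ref{seed} with $\mathbf v=c\e$. Let $H_0\in\cC_1$. The same lemma, with all $\mathbf v$ near $c\e$, shows that $u(1,\cdot+c\e)>0$ on $\overline{B_{R_*}(p_*)}$. Since $\Theta_*$ is a strict subsolution on its plateau, the strong maximum principle gives
\[
u(1,\cdot+c\e)>\Theta_*\quad\text{on }\overline{B_{R_*}(p_*)} .
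\]
By (W2) this is an open condition on $H_0$, and it implies $S_1H_0\in\cC_1$. We take for $O_1$ a small $\epsilon$-neighbourhood of $\cC_1$.

\smallskip\noindent
{\bf Step 3.} \emph{The index count.}

The sets $\overline{O_0}$ and $\overline{O_1}$ are disjoint. For any $t>0$, a fixed point of $S_t$ in $\overline{O_0}$ is $0$, and a fixed point in $\overline{O_1}$ lies in $\cC_1$. So $S_t$ has no fixed point on the relative boundary of $O_i$, and the fixed point index of $S_t$ on $O_i$, relative to $\cC$, does not depend on $t>0$. For large $t$, $S_t$ maps $\overline{O_i}$ into the convex set $O_i$, so this index is $1$. The index on all of $\cC$ is also $1$. By additivity, $S_t$ has a fixed point in $\cC\setminus(O_0\cup O_1)$ for each $t>0$.

Take $t=2^{-j}$ and pass to a convergent subsequence of these fixed points. The limit is fixed by $S_t$ for all dyadic $t$, and hence for all $t$. It defines an entire solution $\Phi_k(X-ct\e)$ that satisfies \eqref{E}, so it equals $\cH(\Phi_k)$. It is not $0$ and does not belong to $\cC_1$.
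\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants in this proof are independent of $k$. Let $\gamma>0$ solve $\gamma^2+c\gamma=1$. Comparison with exponentials in the half-spaces $\{X\cdot\nu>k+1\}$ gives
\begin{equation}\label{exp}
\Phi_k(X)\le e^{-\gamma(|X|-k-1)} .
\end{equation}
For fixed $k$, it follows that $\int_\R\Phi_k(\xi,y)\,d\xi\to0$ as $|y|\to\infty$. By Lemma \ref{nondeg}, the set $\{\Phi_k>0\}$ is bounded in $y$, so Lemma \ref{wake} applies to it in all lateral directions.

\smallskip\noindent
{\bf Step 1.} \emph{The tip $g_k=\sup\{\xi:\Phi_k(\xi,0)>0\}$ is bounded.}

Lemma \ref{behind} gives $g_k>-\Lambda_1$. Lemma \ref{nondeg}, on a time interval of length $1/c$, gives
\begin{equation}\label{tip}
\sup_{B_2(g_k\e)}\Phi_k\ge c\epsilon_0 .
\end{equation}
With \eqref{exp}, this shows that $g_k\le k+C$.

Suppose that $g_k\to\infty$ along a sequence. A subsequence of $\Phi_k(\cdot+g_k\e)$ converges to the profile of a travelling wave, which is nontrivial by \eqref{tip}. This wave satisfies \eqref{E}, and its growth rate is $1$ for $\xi\le-C$. By Lemma \ref{hair}, its profile tends to $1$ as $\xi\to-\infty$, locally uniformly in $y$. So there is $\ell>C+R_*$ such that
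\[
\Phi_k\ge\Theta\big(\cdot-(g_k-\ell)\e\big)
\]
for large $k$ in the subsequence. Apply Lemma \ref{seed} with $\mathbf v=0$. In the moving frame this subsolution travels back along the axis to $p_*$, within the region where $A_k=1$. Hence $\Phi_k\ge\Theta_*$, contrary to Lemma \ref{trunc}.

\smallskip\noindent
{\bf Step 2.} \emph{The width is bounded.}

Let $\rho_k=\sup\{|y|:\Phi_k(\xi,y)>0\text{ for some }\xi\ge-\Lambda\}$; we may assume $\Lambda>\Lambda_1$. By Lemma \ref{wake}, $\Phi_k=0$ for $|y|\ge\rho_k+2$. Suppose that $\rho_k\to\infty$ along a sequence. Choose $(\xi_k,y_k)\in\{\Phi_k>0\}$ with $\xi_k\ge-\Lambda$ and $|y_k|\ge\rho_k-1$. By symmetry we may take $y_k=|y_k|\nu_0$ for a fixed unit vector $\nu_0$.

By Step 1 and Lemma \ref{nondeg}, $\Phi_k\ge1/C$ at some point within distance $C$ of $(0,y_k)$. With \eqref{exp}, this gives $|y_k|\le k+C'$. A subsequence of $\Phi_k(\xi,y_k+y)$ therefore converges to the profile of a nontrivial travelling wave satisfying \eqref{E}. This profile depends only on $\xi$ and $z=y\cdot\nu_0$, is nonincreasing in $z$, and vanishes for $z\ge3$. Its growth rate is at most $A(\xi)$, with equality for $z\le-C'$. This contradicts Lemma \ref{side}.

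\smallskip\noindent
{\bf Step 3.} \emph{Passage to the limit.}

As $k\to\infty$, a subsequence of $\Phi_k$ converges to the profile $\Phi$ of a travelling wave with growth rate $A(\xi)$. It is nontrivial by \eqref{tip} and Step 1. Its enthalpy vanishes outside a set $\{\xi\le C,\ |y|\le C\}$, and hence equals $\cH(\Phi)$. The function $\Phi$ is radial and nonincreasing in $|y|$. By (W4), the open set $\{\Phi>0\}$ is invariant under translation to the left. It thus has the form stated in the theorem. The decay as $\xi\to-\infty$ follows from \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $\Omega_0\subset B_{R_0}$. Let $(\bar u,\bar h)$ solve the one-dimensional problem of \cite{DWZ} on $0<x<\bar h(t)$, with $\bar u_x(t,0)=0$, $\bar h(0)>R_0$, and $\bar u(0,\cdot)\ge\|u_0\|_\infty$ on $[0,R_0]$. Since $c\ge c_0$, the function $\bar h$ is bounded \cite[Theorem 1.2]{DWZ}.

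The function $\bar u(t,|x|)$ solves \eqref{weak} with growth rate $A(|x|-ct)\ge A(x-ct)$. By comparison, $h\le\bar h$. Hence $h(t)\le ct-\Lambda_1$ for large $t$, and $u$ vanishes by Lemma \ref{vanish} (a). \qed

\end{document}
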